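# Classical Simulation of Quantum Deformed Neurons at Nearly Logarithmic Depth

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum deformed neuron fires with a probability determined by a circuit that entangles its weights and activations. Bondesan and Welling approximated this probability by a Gaussian formula for a depth-two circuit on a chain. We compute it in deterministic polynomial time, with a guaranteed error, for arbitrary gates on locally tree-like graphs. These include expanders and almost all circuit architectures. At constant error the depth can be as large as $(\log n)^{1-o(1)}$, and at constant depth the error can be any inverse polynomial. Our algorithms estimate complex amplitudes. They therefore solve, for almost all architectures, the open problem of estimating signed mean values of shallow quantum circuits.

## 1 Introduction

Quantum mechanics offers machine learning a large supply of correlated distributions. To decide which of them call for a quantum computer, we need to know which predictions can already be computed classically.

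Bondesan & Welling (2020) studied this question for binary neural networks. They entangle the weights and activations of a neuron with a unitary $D$, and simulate the result when $D$ consists of two layers of gates on a chain. Their simulation rests on the central limit theorem. It comes with no error bound and need not be accurate when the preactivation has small variance. More strongly entangling circuits are left to quantum hardware.

We shall remove the Gaussian approximation, replace the chain by almost any architecture, and raise the depth from two to nearly logarithmic. The gates are arbitrary and may be chosen after the architecture, as happens in training. The main observation is that a non-negligible amplitude forces the tensor network of the circuit to be almost of rank one across long branches of the graph. Belief propagation then recovers both the modulus and the phase of the amplitude.

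### 1.1 Related work

The distribution of the preactivation is determined by mean values of product observables. Bravyi et al. (2021) estimate these in polynomial time for constant-depth circuits on a two-dimensional grid. For arbitrary connectivity only the *modulus* has been accessible. Its cost was reduced to quasipolynomial time by Bravyi et al. (2024), and to polynomial time by Coudron et al. (2026). The latter work is the closest to ours. It requires fixed depth and states the estimation of signed or complex mean values as an open problem.

We restrict the graph, but obtain the phase and allow growing depth. The algorithms above treat light cones by brute force, at a cost doubly exponential in the depth. To our knowledge, our depth range is new even for the modulus.

On graphs of large girth, *local* observables can be computed up to logarithmic depth (Basso et al., 2021). Our observables act on every site. Angrisani et al. (2024) treat general observables, but for random gates. Berry–Esseen bounds (Cramer et al., 2026) quantify the Gaussian approximation on lattices, but its error cannot be reduced by further computation.

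Several of our tools have precedents. Belief propagation amounts to a rank-one approximation of edge environments (Tindall et al., 2024), and is related to graph covers (Vontobel, 2013). Its loop series (Chertkov & Chernyak, 2006) gives an efficient algorithm if one assumes that loop weights decay (Midha & Zhang, 2025). Here we derive such decay from unitarity. Inclusion–exclusion over slices that are likely to be empty comes from Coble & Coudron (2020), and we combine it with duplicate variables (Ginibre, 1970). The separate treatment of a few bad sites in Appendix C follows Coudron et al. (2026).

## 2 Quantum deformed neurons as circuit amplitudes

Consider a neuron with $n$ inputs. Site $i$ holds an activation qubit and a weight qubit, and the input $|\psi\rangle$ is a product over sites. Let $H=\sum_i B_i^hB_i^W$ with $B=|1\rangle\langle1|$. The preactivation $\varphi\in\{0,\dots,n\}$ is the outcome of measuring $DHD^{-1}$, and the neuron fires with probability $p=\Pr[\varphi\ge (n+1)/2]$.

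A circuit has *depth* $d$ if it consists of $d$ layers of gates on disjoint pairs of sites, with any single-site gates in between. Its *graph* $X$ joins two sites when some gate acts on both. In the design of Bondesan and Welling, $X$ is a path.

Put $\theta_j=2\pi j/(n+1)$. Fourier inversion gives

$$\Pr[\varphi=s]=\frac1{n+1}\sum_{j=0}^n e^{-is\theta_j}\chi(\theta_j),\qquad \chi(\theta)=\langle\psi|De^{i\theta H}D^{-1}|\psi\rangle. \tag{1}$$

Summing the geometric series in $s$, we get $p=\sum_jc_j\chi(\theta_j)$ with $|c_0|\le1$ and $|c_j|\le 1/(2\min(j,n+1-j))$ for $j\ge1$. Hence

$$\sum_j|c_j|\le2+\ln n. \tag{2}$$

The phases of $\chi$ are needed here, since shifting $\varphi$ by a constant leaves $|\chi|$ unchanged.

Each $\chi(\theta)$ is a mean value of the form

$$\langle\psi|U^\dagger(O_1\otimes\dots\otimes O_n)U|\psi\rangle,\qquad \|O_i\|\le1. \tag{3}$$

Every $O_i$ is a block of a unitary on site $i$ and one ancilla qubit. So if $U$ has depth $d$, then (3) equals an amplitude

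$$Z=\langle0|V|0\rangle$$

of a circuit $V$ of depth $2d$ with the same graph. It suffices to estimate such amplitudes.

## 3 Classical simulations for tree-like entanglement

### 3.1 Theory

Write $B(x,r)$ for the ball of radius $r$ around $x$. We call $X$ *$L$-sparse* if every ball of radius $L$ induces a subgraph with at most one cycle. For example, every graph of girth larger than $2L+1$ is $L$-sparse. Running times count exact arithmetic operations, including singular value decompositions of explicit matrices.

**Theorem 1.** *Let $V$ have depth $d$ on $n\ge16$ sites of dimension at most $q$, let its graph be $L$-sparse, and let $0<\varepsilon\le1/2$. A deterministic classical algorithm computes $\hat Z$ with $|\hat Z-Z|\le\varepsilon$ in each of the following cases.*

*(a) $L\ge360\cdot4^b\,kd$ for some integers $k\ge6\ln(1/\varepsilon)+7$ and $b\ge1$ with $k^b\ge\ln n$. The time is $n^{O(1)}q^{O(d)}$. In particular, there is an absolute constant $C$ for which it suffices that*

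$$L\ge d\,\ln(1/\varepsilon)\,2^{C\sqrt{\ln\ln n}}. \tag{4}$$

*(b) $q$ and $d$ are fixed and $L\ge90d$. The time is $(n/\varepsilon)^{O(1)}$.*

Condition (4) follows by taking $b=\lceil\sqrt{\ln\ln n}\rceil$ and $k=\lceil\max(6\ln(1/\varepsilon)+7,\,e^{\sqrt{\ln\ln n}})\rceil$.

An *architecture* of depth $d$ is a list of $d$ perfect matchings of the sites, one for each layer. Appendix D shows that almost all architectures are sparse, which gives the following.

**Corollary 2.** *Fix $q$. For large even $n$, the following holds for all but a fraction $n^{-1/2}$ of the architectures of depth $d$. For every choice of gates and product input, the firing probability $p$ and every mean value (3) can be computed to additive error $\varepsilon\le1/2$ in polynomial time, provided that either*

- *$d\ln(1/\varepsilon)\le 2^{-C'\sqrt{\ln\ln n}}\ln n$, where $C'$ is an absolute constant, or*
- *$d$ is fixed and $\varepsilon\ge1/\mathrm{poly}(n)$.*

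*In the second case the whole distribution of $\varphi$ is obtained to total variation error $\varepsilon$.*

The first range comes within a factor $(\log n)^{o(1)}$ of the depth at which a single light cone can contain every site. No assumption is made on the variance of $\varphi$.

### 3.2 The algorithms

We view $Z$ as a tensor network on $X$. Expanding a two-site gate in an orthogonal basis of unitaries on one of its sites writes it as a sum of at most $q^2$ products of single-site operators of norm at most one. The summation indices of the gates on an edge form its *bond*. Each site tensor has at most $q^{2d}$ entries.

A network with at most one cycle can be contracted in time $nq^{O(d)}$, by fixing one bond on the cycle and working inwards from the leaves. The same holds for the doubled networks that give probabilities and Gram matrices.

For a set of sites $S$, let $\Pi_S$ project every site of $S$ onto $|0\rangle$. Define

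$$P(S)=\langle0|V^\dagger\Pi_SV|0\rangle,\qquad \nu(S)=-\ln P(S).$$

Since $|Z|^2\le P(S)$, we may return zero as soon as we find a set with $\nu(S)>\Lambda:=\ln(1/\varepsilon^2)$.

For part (a), set

$$t=(8k+2)d,\qquad w=t+2d,\qquad R=4^{b+1}w,$$

so that $L\ge10R$. A cycle is *short* if its length is at most $5R$, and an edge is *free* if it lies on no short cycle.

We shall cut free edges and replace them by messages. For a free edge $e=uv$, let $T_{u\to v}$ be a copy of the subgraph of $X-e$ induced by the sites within distance $w+d$ of $u$. Its sites within distance $w$ of $u$ are *inner*, and the others are *terminal*. Join $T_{u\to v}$ and $T_{v\to u}$ by a copy of $e$ to form $T_e$, with all gates copied from $V$. Then

$$\Phi_e=\langle0_{\rm inner}|V_{T_e}|0\rangle$$

is a bipartite vector on the two terminal sets. Let $\beta_{u\to v}\otimes\beta_{v\to u}$ be its leading pair of unit Schmidt vectors. The *message* $m_{u\to v}$ is the vector on the bond $e$ obtained by contracting $T_{u\to v}$ with $\langle0|$ on its inner sites and $\langle\beta_{u\to v}|$ on its terminal sites.

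The terminal spaces are large, but $\Phi_e=\sum_a\ell_a\otimes r_a$, where $a$ runs over the bond. The Schmidt vectors lie in the spans of the $\ell_a$ and of the $r_a$. The messages can therefore be computed from two Gram matrices of size $q^{O(d)}$.

**Procedure 1** (Theorem 1(a))

1. Compute $\nu$ for all balls of radius at most $2R$. If some value exceeds $\Lambda$, return $0$.
2. Select balls $B(c_j,s_j)$ as in Lemma 5, with $U$ the set of all sites. If $\sum_j\nu(B(c_j,s_j))>\Lambda$, return $0$.
3. Let $F$ be the set of free edges leaving some ball $B(c_j,3s_j)$.
4. For $e=uv\in F$, compute both messages and their bilinear product $z_e=m_{u\to v}\cdot m_{v\to u}$.
5. Contract each component $\mathcal C$ of $X-F$ with its incoming messages to get $z_{\mathcal C}$.
6. Return $\hat Z=\prod_{\mathcal C}z_{\mathcal C}\big/\prod_{e\in F}z_e$.

Appendix A proves the rank-one estimate behind this procedure, and Appendix B bounds its error. In part (b), cycles of constant length are allowed and their contribution must be computed. Appendix C does this with a convergent loop expansion.

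## 4 Conclusions

We have shown that, for almost all architectures and all gates: 1) quantum deformed neurons can be simulated with a guaranteed error up to depth $(\log n)^{1-o(1)}$; 2) the same holds for complex amplitudes and signed mean values; 3) at constant depth, every inverse-polynomial accuracy is reachable in polynomial time.

The results are theoretical, and the exponent in Theorem 1(b) grows very quickly with the depth. They concern single neurons and do not provide samples from a wide entangled layer. Graphs with many overlapping short cycles, such as lattices, are not covered, so the signed problem for arbitrary connectivity remains open. It would also be interesting to remove the factor $2^{C\sqrt{\ln\ln n}}$ from (4).

## References

- A. Angrisani, A. Schmidhuber, M. Rudolph, M. Cerezo, Z. Holmes, H.-Y. Huang. Classically estimating observables of noiseless quantum circuits. arXiv:2409.01706, 2024.
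- J. Basso, E. Farhi, K. Marwaha, B. Villalonga, L. Zhou. The quantum approximate optimization algorithm at high depth for MaxCut on large-girth regular graphs and the Sherrington–Kirkpatrick model. arXiv:2110.14206, 2021.
- R. Bondesan, M. Welling. Quantum deformed neural networks. arXiv:2010.11189, 2020.
- S. Bravyi, D. Gosset, Y. Liu. Classical simulation of peaked shallow quantum circuits. STOC, 2024.
- S. Bravyi, D. Gosset, R. Movassagh. Classical algorithms for quantum mean values. *Nature Physics* 17, 2021.
- M. Chertkov, V. Chernyak. Loop series for discrete statistical models on graphs. *J. Stat. Mech.*, 2006.
- N. Coble, M. Coudron. Quasi-polynomial time approximation of output probabilities of geometrically-local, shallow quantum circuits. arXiv:2012.05460, 2020.
- M. Coudron, M. Gullans, J. Nelson, J. Rajakumar, S. J. S. Tan. Polynomial-time additive-error estimation of output probabilities for shallow quantum circuits. arXiv:2610.02146, 2026.
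- M. Cramer, F. Brandão, M. Guţă, Á. Alhambra, M. Scandi. A Berry–Esseen bound for quantum lattice systems. arXiv:2605.03829, 2026.
- J. Ginibre. General formulation of Griffiths' inequalities. *Commun. Math. Phys.* 16, 1970.
- R. Mann, R. Minko. Algorithmic cluster expansions for quantum problems. arXiv:2306.08974, 2023.
- S. Midha, Y. Zhang. Beyond belief propagation: cluster-corrected tensor network contraction with exponential convergence. arXiv:2510.02290, 2025.
- J. Tindall, M. Fishman, M. Stoudenmire, D. Sels. Efficient tensor network simulation of IBM's Eagle kicked Ising experiment. *PRX Quantum* 5, 2024.
- P. Vontobel. Counting in graph covers. *IEEE Trans. Inf. Theory* 59, 2013.

## A Light cones and screening

The only property of the circuit used in this appendix is that the backward light cone of a set lies within distance $d$ of it. Sets at distance greater than $2d$ are thus in a product state. The function $\nu$ is increasing, and it is additive over such sets. Brackets denote expectations in $V|0\rangle$. Here $k\ge1$ is arbitrary, $t=(8k+2)d$ and $w=t+2d$.

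**Lemma 3.** *Let $f$ be an integer function on sites that changes by at most one along each edge, and let $S\subseteq\{0<f\le t\}$. Let $G_1,G_2$ be orthogonal projectors supported on $\{f\le0\}$, and let $K_1,K_2$ be orthogonal projectors supported on $\{f>t\}$. Then $g_{ij}=\langle G_i\Pi_SK_j\rangle$ satisfies*

$$|g_{11}g_{22}-g_{12}g_{21}|\le\langle K_1\rangle\langle K_2\rangle\,(\nu(S)/k)^{2k}.$$

*Proof.* Take two copies of the state. Put $A=G_1\otimes G_2-G_2\otimes G_1$ and $K=K_1\otimes K_2$, so that $\|A\|\le1$. For $1\le i\le4k+1$, let $S_i=S\cap\{2d(i-1)<f\le2di\}$ and $Q_i=\Pi_{S_i}\otimes\Pi_{S_i}$. The determinant equals $\langle A\prod_iQ_i\,K\rangle$. We claim that

$$\Big\langle A\prod_iQ_i\,K\Big\rangle=\Big\langle A\prod_i(Q_i-1)\,K\Big\rangle .$$

Expand the right side. In every term except the one on the left, some layer carries the identity, and the expectation factorizes across that layer. The factor containing $A$ vanishes, because $A$ is odd under exchange of the copies, while the state and the $Q_i$ are even.

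The operators $A$, $Q_i$ and $K$ have disjoint supports. Bound $|A|$ and the odd-numbered $1-Q_i$ by one. The $2k$ even-numbered layers are independent of each other and of $K$. They satisfy $\langle1-Q_i\rangle\le2\nu(S_i)$ and $\sum_{i\text{ even}}\nu(S_i)\le\nu(S)$. The inequality of arithmetic and geometric means finishes the proof. ∎

Let $e=uv$ lie on no cycle of length at most $w+1$. Define the *level* of a site as its distance from $v$ in $X-e$. The *slab* $S$ beyond $e$ consists of the levels in $(d,d+t]$. Its *margins* $S^-$ and $S^+$ consist of the levels in $[1,d]$ and $(d+t,w]$.

The backward light cone $V_S$ of the slab acts only on $S^-\cup S\cup S^+$. We can write $V=V_{\rm out}V_S$, where $V_{\rm out}$ does not act on $S$.

**Lemma 4.** *If $P(S)>0$, then as a vector on $S^-\cup S^+$,*

$$\langle0_S|V_S|0\rangle=\xi^-\otimes\xi^++E,\qquad\|\xi^-\otimes\xi^+\|\le1,\qquad\|E\|\le\tau_e:=3P(S)^{-1/2}(\nu(S)/k)^k .$$

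*Proof.* The vector has squared norm $P=P(S)$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be its normalized squared Schmidt coefficients. If $\lambda_1\ge1/3$, put $\omega=\lambda_1$. Otherwise let $\omega$ be a partial sum of the $\lambda_i$ lying in $[1/3,2/3]$. In both cases $1-\lambda_1\le\frac92\omega(1-\omega)$.

Apply Lemma 3 to the circuit $V_S$ with $f=\text{level}-d$. Let $G_1$ and $K_1$ project onto the Schmidt vectors counted in $\omega$, and let $G_2=K_2=1$. This gives $P^2\omega(1-\omega)\le(\nu(S)/k)^{2k}$. Keeping the leading Schmidt term leaves $\|E\|^2=P(1-\lambda_1)\le\tau_e^2$. ∎

## B Details of the simulation at growing depth

We prove Theorem 1(a). Put $\alpha=\varepsilon^2=e^{-\Lambda}$. Since $k\ge3\Lambda+7$,

$$\kappa:=(\Lambda/k)^k\le e^{-k}\le\alpha^2/1000. \tag{5}$$

### B.1 Choosing the edges to cut

We use a Vitali covering whose radii are adapted to $\nu$.

**Lemma 5.** *Let $U$ be a set of at most $n$ sites with $\nu(B(x,R))\le\Lambda$ for all $x\in U$. One can select centres $c_j\in U$ and radii $s_j\in\{w,4w,\dots,4^bw\}$ such that:*

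- *the balls $B(c_j,s_j)$ are at mutual distance greater than $2d$;*
- *the balls $B(c_j,3s_j)$ cover $U$;*
- *the numbers $y_j=\nu(B(c_j,4s_j))/\Lambda\le1$ satisfy*

$$\sum_jy_j^k\le e\Big(1+\sum_j\nu(B(c_j,s_j))/\Lambda\Big).$$

*Proof.* Fix $x\in U$. For $0\le i\le b+1$, put $a_i=\max\{\nu(B(x,4^iw))/\Lambda,\ 1/n\}$. Some $i\le b$ satisfies $a_{i+1}^k\le e\,a_i$. Otherwise $\ln(1/a_{i+1})<\ln(1/a_i)/k$ for every $i\le b$. Then $\ln(1/a_b)<\ln n/k^b\le1$, so $a_{b+1}^k\le1<e\,a_b$, a contradiction.

Give $x$ the radius $4^iw$ for such an $i$. Process the sites by decreasing radius, selecting a ball when it is at distance greater than $2d$ from all balls already selected. A rejected site lies within $2s_j+2d\le3s_j$ of some $c_j$. Finally, sum $a_{i+1}^k\le e\,a_i$ over the at most $n$ selected centres. ∎

If Procedure 1 returns zero in step 1 or 2, then $|Z|<\varepsilon$. Assume from now on that it does not. Then $\sum_jy_j^k\le2e$.

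Assign each edge of $F$ to one ball $B(c_j,3s_j)$ that it leaves, and orient it outwards. Let $S_e$ be the slab beyond it. We claim that

$$\sum_{e\in F}\tau_e\le17\kappa\,\alpha^{-1/2}. \tag{6}$$

Fix $j$ and consider the subgraph induced by $B(c_j,4s_j+2d)$. An edge on a cycle of this subgraph also lies on a fundamental cycle of a breadth-first tree, and such cycles are short. So the edges assigned to $j$ are bridges of the subgraph, and the parts beyond them are disjoint.

Their slabs lie in $B(c_j,4s_j)$, each more than $d$ steps beyond its bridge. The slabs are therefore at mutual distance greater than $2d$, and $\sum_e\nu(S_e)\le\Lambda y_j$. Hence $\sum_e(\nu(S_e)/k)^k\le\kappa y_j^k$. Using $P(S_e)\ge\alpha$ and summing over $j$ gives (6).

Next we check the running time. If we delete the non-free edges as well as $F$, each remaining component lies in a covering ball. It has diameter at most $3R/2$ in $X$, so by sparsity it meets at most one short cycle. Restoring the non-free edges only joins components that meet the same short cycle.

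Thus each component of $X-F$ lies in a ball of radius $4R$ and has at most one cycle. All other networks in Procedure 1 also lie in balls of radius $L$. The total time is $n^{O(1)}q^{O(d)}$.

### B.2 Unfolding the graph

Let $Y_0$ be the disjoint union of $X$ and the graphs $T_e$ for $e\in F$. To *switch* $e=uv$, replace $uv$ and the central edge $u'v'$ of $T_e$ by $uv'$ and $u'v$, carrying the same gates. Switching all edges of $F$ in turn gives a graph $Y_*$. It consists of the components of $X-F$ with their incoming branches attached.

Let $N$ consist of the sites of $X$ and all inner sites. For any graph $Y$ in this sequence, put

$$\Phi(Y)=\langle0_N|V_Y|0\rangle .$$

These vectors all belong to the space of the terminal sites. If $\beta$ is the tensor product of all the $\beta_{u\to v}$, then

$$\langle\beta|\Phi(Y_0)\rangle=Z\prod_ez_e,\qquad\langle\beta|\Phi(Y_*)\rangle=\prod_{\mathcal C}z_{\mathcal C}. \tag{7}$$

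In the next two lemmas, $P$ and $\nu$ refer to the circuit $V_Y$. Let $\pi:Y\to X$ send each copy to its original.

**Lemma 6.** *The map $\pi$ is injective on balls of radius $2R+d$. If $S\subseteq N$ lies in a ball of radius $2R$, then its light cone is a copy of that of $\pi(S)$, and $P(S)\ge\alpha$.*

*Proof.* The graph $Y$ is made of pieces: what remains of $X$, and the branches $T_{u\to v}$. The map $\pi$ is injective on each piece and on the neighbours of each site. Edges between pieces map to free edges.

We show by induction on length that a walk of length at most $5R$ with closed image is closed. This is clear if the walk stays in one piece. Otherwise its image uses a free edge, which must be a bridge of the subgraph traced by the image. Two consecutive crossings of this bridge have opposite directions. The walk between them has closed image, so it is closed by induction. The two crossings therefore use the same edge of $Y$. Delete this excursion and apply induction again. This proves injectivity.

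Every site at distance less than $d$ from $N$ has the same degree as its image. Hence the light cones agree, and $P(S)\ge\alpha$ by step 1 of Procedure 1. ∎

The probability $P(N)$ can be exponentially small, because $Y$ contains many copies of each part of $X$. The next lemma controls ratios instead. Its proof is an induction in the style of the Lovász local lemma.

**Lemma 7.** *For every $S\subseteq N$ and every site $x$,*

$$P(S)\ge\tfrac\alpha2\,P(S\setminus B(x,R))>0 .$$

*Proof.* We use induction on $|S|$, and may assume that $U=S\cap B(x,R)$ is nonempty. Apply Lemma 5 to $U$ in $Y$, with $\nu(B)$ meaning $\nu(B\cap N)$. Its hypotheses hold by Lemma 6. The selected balls are separated and lie in $B(x,2R)$, so again $\sum_jy_j^k\le2e$.

Partition $U$ into sets $W_j\subseteq B(c_j,3s_j)$, discard the empty ones, and add them to $S\setminus U$ one at a time. Let $S_j$ be the set just before $W_j$ is added. Put

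$$S_j^*=S_j\cap B(x,2R),\qquad S_j'=S_j\cap B(c_j,3s_j+t).$$

Let $T$ be either $S_j$ or $S_j^*$. Apply Lemma 3 to $T\cap\{0<f\le t\}$, where $f=\min\{\mathrm{dist}(\cdot,c_j)-3s_j,\ t+1\}$, with

$$G_2=\Pi_{T\cap\{f\le0\}},\qquad G_1=G_2\Pi_{W_j},\qquad K_1=\Pi_{T\setminus S_j'},\qquad K_2=1.$$

Since $3s_j+t\le4s_j\le R$, we obtain

$$\left|\frac{P(T\cup W_j)}{P(T)}-\frac{P(S_j'\cup W_j)}{P(S_j')}\right|\le\frac{P(T\setminus S_j')\,\kappa^2y_j^{2k}}{P(T)\,P(S_j')}\le2\alpha^{-2}\kappa^2y_j^k .$$

The last step uses $P(S_j')\ge\alpha$ and the induction hypothesis for $T$ at $c_j$.

Thus $r_j=P(S_j\cup W_j)/P(S_j)$ and $r_j^*=P(S_j^*\cup W_j)/P(S_j^*)$ differ by at most $4\alpha^{-2}\kappa^2y_j^k$. By Lemma 6, each $r_j^*$ is at least $\alpha$, and so is the telescoping product $\prod_jr_j^*$. Therefore, by (5),

$$\frac{P(S)}{P(S\setminus U)}=\prod_jr_j\ge\alpha\,(1-8e\,\kappa^2\alpha^{-3})\ge\frac\alpha2 .\qquad∎$$

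**Lemma 8.** *If switching $e$ turns $Y$ into $Y'$, then*

$$\|\Phi(Y')-\Phi(Y)\|\le8\alpha^{-1}\tau_e\,\|\Phi(Y)\|.$$

*Proof.* Let $e$ be oriented from $u$ to $v$. By Lemma 6, the graph $Y$ contains copies of the slab $S_e$ and its margins beyond both $uv$ and $u'v'$, and all their sites are in $N$. The switch does not change their light cones. Apply these two light cones first, and project both slabs onto $|0\rangle$. By Lemma 4, the resulting vector on the margins is

$$(\xi^-\otimes\xi^+)^{\otimes2}+E',\qquad\|E'\|\le2\tau_e .$$

The first term contributes equally to $\Phi(Y)$ and $\Phi(Y')$. Indeed, the remaining gates do not touch the slabs. They connect the levels $0,\dots,d$ beyond $uv$ to the rest of the graph only through $uv$, and likewise for $u'v'$. The switch is therefore conjugation by the unitary that exchanges these two sets of sites. This unitary fixes both the input vector and the final projection onto $|0\rangle$.

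For the second term, let $N'=N\setminus(B(v,R)\cup B(v',R))$. The light cone of $N'$ avoids the slabs, the margins and the switched edges. So $N'$ is found in $|0\rangle$ with probability $P(N')$, whatever normalized vector is placed on the margins. Hence $E'$ contributes a vector of norm at most $2\tau_eP(N')^{1/2}$ to each of $\Phi(Y)$ and $\Phi(Y')$.

Two applications of Lemma 7 give $P(N')\le4\alpha^{-2}P(N)=4\alpha^{-2}\|\Phi(Y)\|^2$, which proves the bound. ∎

### B.3 The error of Procedure 1

Put $\eta=8\alpha^{-1}\sum_e\tau_e$. By (5) and (6), $\eta\le0.136\,\varepsilon$. Lemma 8 gives

$$\|\Phi(Y_*)-\Phi(Y_0)\|\le(e^\eta-1)\|\Phi(Y_0)\|\le2\eta\,\|\Phi(Y_0)\|.$$

Within $T_e$, dropping $E$ in Lemma 4 turns $\Phi_e$ into a product across its two terminal sets, with error at most $\tau_e$. Since $\|\Phi_e\|^2\ge\alpha$, the leading normalized Schmidt weight of $\Phi_e$ is at least $1-\tau_e^2/\alpha$. As $\Phi(Y_0)=Z\bigotimes_e\Phi_e$, we get

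$$|\langle\beta|\Phi(Y_0)\rangle|^2\ge\Big(1-\sum_e\tau_e^2/\alpha\Big)\|\Phi(Y_0)\|^2\ge\tfrac14\|\Phi(Y_0)\|^2>0 .$$

Combining these two estimates with (7) gives $|\hat Z-Z|\le4\eta|Z|\le\varepsilon$. This proves Theorem 1(a). ∎

## C Details of the simulation at constant depth

We prove Theorem 1(b). Put $r=12d+1$ and $g=2r+3$, so that $L\ge3g$.

By sparsity, the cycles of length at most $g$ are disjoint. Merge each of them into one site. The resulting graph has girth greater than $g$. Indeed, a cycle of length at most $g$, including a loop or a double edge, would have to pass through a merged site. Following it to the next merged site, possibly the same one, would give a connected subgraph of the original graph with two cycles and at most $3g$ edges.

We now call the merged graph $X$. Its degrees and dimensions are bounded, and light cones still have radius at most $d$. Below, $c$, $C$ and $K$ are positive constants depending only on $q$ and $d$, as are the constants in $O(\delta)$. The small constant $\delta$ is chosen last.

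Mark the sites $x$ with $\nu(\{x\})>\delta$. A fraction $1/K$ of them can be chosen at mutual distance greater than $2d$. If more than $K\Lambda/\delta$ sites are marked, then $|Z|<\varepsilon$ and we return zero.

Otherwise, call a site *bad* if it is within distance $r+1$ of a marked site, and *good* if not. For fixed $\delta$, the set $\mathcal B$ of bad sites has size $O(\log(1/\varepsilon))$. An edge is *good* if it has a good endpoint.

### C.1 Messages

For a good edge $e=uv$, consider the tree of sites within distance $r$ of $u$ in $X-e$. Its contraction is a matrix $M_{u\to v}$ from the open bonds at distance $r$ to the bond $e$. In this appendix, $m_{u\to v}$ denotes its leading unit left singular vector. Put $z_e=m_{u\to v}\cdot m_{v\to u}$. For a good site $v$, let $z_v$ be its tensor contracted with all incoming messages.

**Lemma 9.** *For small $\delta$, the second singular value of $M_{u\to v}$ is $O(\delta)$. Its first singular value, $|z_e|$ and $|z_v|$ all lie in $[c,C]$.*

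*Proof.* The tree contains no marked site. By the union bound, its slab with $k=1$ has $\nu(S)=O(\delta)$.

An entry of $M_{u\to v}$ is an amplitude of the circuit on the tree, with operators of norm at most one inserted at levels $0$ and $r$. These lie outside the light cone of the slab and on opposite sides of it. Dropping $E$ in Lemma 4 therefore makes the matrix of rank at most one, and changes each entry by $O(\delta)$.

The upper bounds hold because all tensors have bounded size and entries. For the lower bounds, let $W$ be a set of unmarked sites of bounded size, and let $t_W(\sigma)$ be its tensor with open bonds $\sigma$. Then

$$\langle0_W|V|0\rangle=\sum_\sigma t_W(\sigma)|\zeta_\sigma\rangle,\qquad\|\zeta_\sigma\|\le1 .$$

The left side has squared norm at least $1-|W|\delta\ge1/2$, so $\|t_W\|\ge c$.

Take $W$ to be the two trees joined by $e$, with leading singular values $s$ and $s'$. Then $\|t_W\|=ss'|z_e|+O(\delta)$, which bounds all three factors from below. Taking $W$ to be $v$ together with its incoming trees bounds $|z_v|$ in the same way. ∎

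### C.2 Loop expansion

On a good edge $e=uv$, let $x$ and $y$ be the bond vectors arriving from $u$ and $v$. Split their contraction as

$$x\cdot y=\frac{(x\cdot m_{v\to u})(m_{u\to v}\cdot y)}{z_e}+Q_e(x,y). \tag{8}$$

The first term cuts the edge. The second has bounded norm and satisfies $Q_e(m_{u\to v},\cdot)=0$.

Let $A$ be a set containing either all bad sites or none, and let $J$ be a set of good edges inside $A$. Define $t(A,J)$ by contracting the sites of $A$ with $Q_e$ on $J$, with edges between bad sites left intact, and with incoming messages on all other bonds.

**Lemma 10.** *$|t(A,J)|\le C^{|A|}\delta^{|J|/K}$.*

*Proof.* Choose at least $|J|/K$ edges of $J$ whose trees are disjoint. For a chosen edge $e=uv$, form a block from $Q_e$ and those sites of the tree of $M_{u\to v}$ that are joined to $u$ by uncut edges of that tree. We show that every entry of the block is $O(\delta)$.

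Use (8) to write every other $Q_f$ inside the block as an intact edge minus a cut edge. This gives a bounded number of terms. In each term, the part still attached to $u$ is a subtree whose missing branches are closed by incoming messages.

By Lemma 9, such a message is the contraction of its own tree with a boundary vector of norm at most $1/c$. That tree contains the missing branch. So, after fixing the open indices, the vector arriving at $e$ has the form $M_{u\to v}x$ with $\|x\|\le C$. It is a multiple of $m_{u\to v}$ up to $O(\delta)$, and $Q_e$ annihilates that multiple.

All remaining tensors have bounded entries, and there are at most $C^{|A|}$ assignments of bond indices. The bound follows. ∎

Insert (8) on every good edge. In each term, let $J$ be the union of those components of $Q$-edges that touch $\mathcal B$, and put $A_J=\mathcal B\cup V(J)$. Summing over the choices outside $A_J$ gives

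$$Z=\sum_J\frac{t(A_J,J)\;Z_{X\setminus A_J}}{\prod_ez_e}. \tag{9}$$

The product runs over the good edges that meet $A_J$ and are not in $J$. The symbol $Z_A$ denotes the intact network on $A$, closed by incoming messages.

Expanding these messages in a basis writes $Z_{X\setminus A_J}$ as a combination of at most $C^{|A_J|}$ amplitudes, with coefficients and amplitudes of modulus at most one. By Lemmas 9 and 10, a term of (9) with $|J|=j$ therefore has modulus at most $C^{|\mathcal B|}(C\delta^{1/K})^j$.

There are at most $C^{|\mathcal B|+j}$ such sets $J$. They can be listed by exploring outwards from $\mathcal B$, with one binary decision for each edge met. For small $\delta$, the moduli of all terms thus sum to at most $C^{|\mathcal B|}$. The terms with $j>j_0$ contribute at most $\varepsilon/2$, for some $j_0=O(|\mathcal B|+\log(1/\varepsilon))$.

Only $(1/\varepsilon)^{O(1)}$ terms remain, and each $t(A_J,J)$ among them can be computed by direct summation in that much time.

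It remains to approximate $Z_A$ for a set $A$ of good sites. Inserting (8) once more gives

$$Z_A=\frac{\prod_{v\in A}z_v}{\prod_{e\subseteq A}z_e}\sum_\Gamma\prod_{\gamma\in\Gamma}w_\gamma,\qquad w_\gamma=t(V(\gamma),\gamma)\,\frac{\prod_{e\in\gamma}z_e}{\prod_{v\in V(\gamma)}z_v}.$$

Here $\Gamma$ ranges over families of vertex-disjoint connected subgraphs of $A$, each with at least one edge. If $\gamma$ has $|\gamma|$ edges, then $|w_\gamma|\le(C\delta^{1/K})^{|\gamma|}$.

We use the following theorem of Mann & Minko (2023). On graphs of fixed maximum degree $\Delta\ge2$, suppose that each $w_\gamma$ is computable in time $e^{O(|\gamma|)}$ and satisfies $|w_\gamma|\le(e^3\Delta)^{-|\gamma|}$. Then the sum over $\Gamma$ is nonzero, and it can be approximated deterministically to relative error $\eta$ in time $\mathrm{poly}(n,1/\eta)$.

The hypotheses hold for small $\delta$. Taking $\eta=\varepsilon/(2C^{|\mathcal B|})$ adds an error of at most $\varepsilon/2$ to (9), and $1/\eta$ is polynomial in $1/\varepsilon$. This proves Theorem 1(b). ∎

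## D The case of random architectures

Choose the $d$ matchings independently and uniformly. One matching contains $j$ prescribed disjoint pairs with probability

$$\frac1{(n-1)(n-3)\cdots(n-2j+1)}\le\big((n-1)!!\big)^{-2j/n}\le(2e/n)^j .$$

Suppose that a ball of radius $L$ contains two cycles. Take a breadth-first tree of the ball, two edges outside the tree, and the paths from their endpoints to the root. This is a connected subgraph with $s\le4L+1$ sites and $s+1$ edges.

There are at most $4^ss^4$ shapes for such a subgraph, $n^s$ placements of its sites, and $d^{s+1}$ assignments of its edges to layers. Hence, for an absolute constant $C$,

$$\Pr[X\text{ is not }L\text{-sparse}]\le\sum_{s\le4L+1}4^ss^4\,n^s\,(2ed/n)^{s+1}\le(Cd)^{4L+2}/n .$$

For $d\le\ln n$ and $L=\lfloor c\ln n/\ln\ln n\rfloor$, with $c$ a small constant, this is at most $n^{-1/2}$.

Now apply Theorem 1 at depth $2d$. By (2), error $\varepsilon/(2+\ln n)$ in each $\chi(\theta_j)$ suffices for $p$. In the first range of Corollary 2, condition (4) holds at this accuracy once $C'$ is large enough.

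For fixed $d$, part (b) applies for large $n$. By (1), error $\varepsilon/(n+1)$ in each $\chi(\theta_j)$ gives the distribution of $\varphi$ to $\ell_1$ error $\varepsilon$. Replacing the estimate by a nearest probability vector in $\ell_1$ leaves total variation error at most $\varepsilon$. This proves Corollary 2. ∎
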